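\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Id{{\rm Id}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
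\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Center stable manifolds without spectral gap and conditional
stability of multidimensional viscous shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a center stable manifold for unstable planar viscous shocks
in $\R^d$, $d\ge2$, a problem posed by Zumbrun. Here the unstable spectrum
is essential and reaches the imaginary axis. The result applies to shocks
of any amplitude of symmetric hyperbolic--parabolic systems, including the
compressible Navier--Stokes equations, under three nondegeneracy conditions
on the imaginary spectrum. The manifold is unique and has infinite
codimension. Small $H^s$ perturbations lying on it decay, without any
assumption of localization, and all others leave a fixed neighborhood of
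the shock. One of the conditions is a nonresonance condition with no
one-dimensional counterpart. We show by example that without it there may
be no center stable manifold with quadratic tangency.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we describe the dynamics near a linearly unstable planar
viscous shock
\be\label{soln}
u(x,y,t)\equiv\bar u(x),\qquad
|\d_x^k(\bar u(x)-u_\pm)|\le C_ke^{-\theta|x|}\quad(\pm x\ge0,\ k\ge0),
\ee
$(x,y)\in\R\times\R^{d-1}$, $d\ge2$, of a system of viscous conservation
laws. We take the system in the normal form of Kawashima and Shizuta
\cite{KS,Z2},
\be\label{sys}
A^0(u)u_t+\sum_jA^j(u)\d_ju=\sum_{j,k}B^{jk}(u)\d_j\d_ku
+\begin{pmatrix}0\\ g(u,\nabla u)\end{pmatrix},
\ee
abbreviated $u_t=\cF(u)$. Here $u=(u^I,u^{II})\in\R^{n_1}\times\R^{n_2}$,
$\d_1=\d_x$, and $g$ is a quadratic form in $\nabla u$. The strictly
parabolic case $n_1=0$ is allowed.

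In one dimension, Zumbrun \cite{Z3,Z4,Z5} showed that a shock with $p$
unstable eigenvalues is stable on a center stable manifold of codimension
$p$. In \cite[\S1.3]{Z4} he asked for the corresponding theory in several
dimensions. The eigenvalues then vary continuously with the transverse
frequency, and high frequencies are damped. So the unstable spectrum is
essential and extends to the imaginary axis, and no exponential weight in
time separates growing modes from decaying ones. We show that the
one-dimensional picture survives nonetheless, provided that the neutral
modes are nondegenerate and do not resonate.

\subsection{Existence of center stable manifolds}

We make structural assumptions of the type used in \cite{Z2}. Throughout,
$\theta$ and $C$ denote positive constants.

\medbreak
(H0) The coefficients of \eqref{sys} are smooth, and $\bar u$ is a
nonconstant stationary solution satisfying \eqref{soln}.

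(H1) $A^0$ is block diagonal, symmetric and positive definite, the blocks
$A^j_{11}$ are symmetric, and $B^{jk}=\diag(0,b^{jk})$ with
$\Re\sum\eta_j\eta_kb^{jk}\ge\theta|\eta|^2$ for $\eta\in\R^d$.

(H2) At $u_\pm$ the $A^j$ are symmetric and, for $\eta\ne0$, no eigenvector
of $(A^0)^{-1}\sum\eta_jA^j$ has vanishing $II$-component.

(H3) $A^1_{11}(\bar u(x))$ is definite, uniformly in $x$.
\medbreak

These hold for noncharacteristic shock profiles of the compressible
Navier--Stokes equations with a general equation of state and
thermodynamically stable endstates \cite{Z2}.

Let $L$ be the linearization of $\cF$ about $\bar u$, and let $L_\xi$,
$\xi\in\R^{d-1}$, be its Fourier transform in $y$. By (H3), the equation
$(\lambda-L_\xi)w=0$ is a first-order ODE for $(w,w^{II}_x)$. It is standard
\cite{Z2} that, for $\Re\lambda\ge0$ and $(\lambda,\xi)\ne0$, its limiting
coefficients at $\pm\infty$ are hyperbolic, $\lambda-L_\xi$ is Fredholm of
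index zero, and the values at $x=0$ of the solutions decaying at $\pm\infty$
form subspaces $E^\pm$ of complementary dimensions. The {\it Evans
function} $D(\lambda,\xi)$ is the determinant of orthonormal bases of $E^+$
and $E^-$; we use only its modulus. It vanishes exactly at eigenvalues. Let
$$
\cZ:=\{\zeta=(\tau,\xi)\in\R^d\setminus\{0\}:\ D(i\tau,\xi)=0\}
$$
be the set of {\it neutral frequencies}. Our spectral assumptions concern
only the imaginary axis.

\medbreak
(D1) $D(i\tau,0)\ne0$ for real $\tau\ne0$, and
$|D(i\tau,\xi)|\ge\theta|\zeta|$ for small $\zeta\ne0$.

(D2) If $\zeta=(\tau,\xi)\in\cZ$, then $i\tau$ is an algebraically simple
eigenvalue of $L_\xi$, and its continuation $\lambda(\cdot)$ satisfies
$\nu(\zeta):=\nabla_\xi\Re\lambda(\xi)\ne0$.

(D3) If $\zeta_1,\zeta_2,\zeta_3\in\cZ$ and $\zeta_1+\zeta_2=\zeta_3$, then
no two of $\nu(\zeta_1)$, $\nu(\zeta_2)$, $\nu(\zeta_3)$ are parallel.
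\medbreak

To interpret (D1), consider a noncharacteristic Lax shock whose
characteristics have constant multiplicity. Then \cite{ZS,Z1,Z2}, up to a
factor bounded above and below,
\be\label{ZS}
D(\lambda,\xi)=\gamma_0\Delta(\lambda,\xi)+o(|(\lambda,\xi)|),\qquad
\Re\lambda\ge0,
\ee
where $\Delta$ is the inviscid Lopatinski determinant, homogeneous of degree
one, and $\gamma_0\ne0$ for a transversal profile. Thus the low-frequency
part of (D1) says that $\Delta$ has no imaginary zeros. It holds for
uniformly stable inviscid shocks. It also holds for strongly unstable ones
without surface waves, whose unstable spectrum accumulates at the origin.

For $d=2$, (D3) says that there are no resonant triples. For problems
invariant under rotations in $y$, the vectors $\nu$ are radial, and (D3)
holds whenever no neutral wave number $|\xi|$ is the sum of two neutral wave
numbers. In particular, hexagonal resonances are allowed.

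We next describe the phase space. As in \cite{Go}, the shock location is
allowed to depend on $y$:
\be\label{rep}
u(x+\alpha(y),y)=\bar u(x)+v(x,y).
\ee
We shall see that $\cZ$ is compact. Fix $r>0$ such that $|\xi|>2r$ on $\cZ$,
and let $P$ be the Fourier projection in $y$ onto $|\xi|\le r$. Let $\cH$ be
the space of $\alpha$ with $\hat\alpha$ supported in $|\xi|\le r$ and
$$
|\alpha|_\cH^2:=\int|\xi|\,|\hat\alpha(\xi)|^2\,d\xi<\infty .
$$
These are smooth functions, determined by $\hat\alpha$ up to an additive
constant. The constant corresponds to a translation in $x$ and does not
enter the equations. The distance from $u$ to the translates of $\bar u$ is
measured by
$$
\dist(u):=\inf\{|v|_{H^s}+|\alpha|_\cH:\ \eqref{rep}\text{ holds}\}
\le|u-\bar u|_{H^s},
$$
where $s>d/2+2$ is a fixed integer.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\R_x)$, fix
$\ell\in C_0^\infty(\R)$ with $\langle\ell,\bar u_x\rangle=1$, and set
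$$
\cX^m:=\{(v,\alpha)\in H^m\times\cH:\ P\langle\ell,v\rangle=0\},\qquad
|(v,\alpha)|_m^2:=|v|_{H^m}^2+|\alpha|_\cH^2 .
$$
Each $u$ with $\dist(u)$ small has a unique small representative in $\cX^s$,
of norm comparable to $\dist(u)$ (Lemma \ref{chart}). We identify
$(v,\alpha)$ with $U:=v-\alpha\bar u_x$, from which it is recovered by
\be\label{coords}
\alpha=-P\langle\ell,U\rangle,\qquad v=U+\alpha\bar u_x .
\ee
The linearized equation is then $U_t=LU$.

\begin{proposition}\label{p:lin}
Assume (H0)--(H3) and (D1)--(D2). The eigenprojections of the $L_\xi$
associated with $\{\Re\lambda>0\}$ define a bounded projection $\Pi_u$ on
$\cX^s$. With $\Pi_{cs}:=\Id-\Pi_u$, the operators $e^{Lt}\Pi_{cs}$ and
$e^{-Lt}\Pi_u$ are bounded on $\cX^s$ uniformly for $t\ge0$.
\end{proposition}

Let $\Sigma_u$ and $\Sigma_{cs}$ be the ranges of these projections. If some
$L_\xi$ has an unstable eigenvalue, then so do its neighbors, and $\Sigma_u$
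is infinite-dimensional. We call a set {\it locally invariant} if solutions
starting on it remain on it while they stay in a fixed neighborhood of $0$.

\begin{theorem}\label{t:cs}
Assume (H0)--(H3) and (D1)--(D3). There are $\delta,\delta_1>0$ and a
Lipschitz map $\Phi:\{W\in\Sigma_{cs}:|W|_s<\delta_1\}\to\Sigma_u$, with
\be\label{tan}
|\Phi(W)|_s\le C|W|_s^2,
\ee
whose graph $\cM_{cs}$ has the following property. If
$|\Pi_{cs}U_0|_s<\delta_1$, then the solution of \eqref{sys} with data $U_0$
exists and satisfies $|U(t)|_s\le\delta$ for all $t\ge0$ if and only if
$U_0\in\cM_{cs}$.

The manifold $\cM_{cs}$ is locally invariant and translation invariant.
Every locally invariant graph over a neighborhood of $0$ in $\Sigma_{cs}$
that satisfies a bound \eqref{tan} coincides with $\cM_{cs}$ near $0$.
\end{theorem}

\subsection{Conditional stability of planar shocks}

\begin{theorem}\label{t:stab}
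Under (H0)--(H3) and (D1)--(D3), every solution with data $U_0\in\cM_{cs}$
satisfies
\be\label{bounds}
\begin{gathered}
\sup_{t\ge0}|U(t)|_s+\|v\|_{L^4(\R^d\times\R_+)}
+\|\nabla_{t,y}\alpha\|_{L^2(\R^{d-1}\times\R_+)}\le C|U_0|_s,\\
|v(t)|_{H^s}+|\alpha(t)|_\cH\to0\quad\text{as }t\to\infty .
\end{gathered}
\ee
In particular, $u-\bar u(x-\alpha(y,t))$ and $\nabla\alpha$ tend to zero
uniformly. For $d\ge3$, $u$ converges uniformly to a fixed translate of
$\bar u$. Moreover, there is $\delta_2>0$ such that every solution with
small data not in $\cM_{cs}$ satisfies $\dist(u(t))\ge\delta_2$ at some
finite time.
\end{theorem}

\begin{remark}
If there is unstable spectrum, the solutions that leave arise from an open
dense set of small data. If there is none, then $\Sigma_u=\{0\}$ and the
stability is unconditional.
\end{remark}

Our last result shows that the hypotheses are satisfied by unstable shocks,
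and that (D3) cannot be omitted. For $u_1,u_3\in\R$, $u_2,u_4\in\R^{d-1}$,
$\gamma>0$ and $\kappa:=\sqrt{108/5}$, consider
\be\label{ex}
\begin{aligned}
\d_tu_1+\d_x(u_1^2+u_3^2)+\dv_yu_2&=\Delta_{x,y}u_1,\\
\d_tu_2+4\d_xu_2+\nabla_yu_1&=\Delta_{x,y}u_2,\\
\d_tu_3+\d_x(2\gamma u_3+u_3^2)+\kappa\dv_y\big((1-u_1^2)u_4\big)
&=\Delta_{x,y}u_3,\\
\d_tu_4+2\gamma\d_xu_4-\kappa\nabla_y\big((1-u_1^2)u_3\big)&=\Delta_{x,y}u_4,
\end{aligned}
\ee
with the Lax shock $\bar u=(-\tanh x,0,0,0)$.

\begin{proposition}\label{p:ex}
For $0<\gamma^2\le7/3$ and $d\ge2$, this shock has unstable spectrum and
satisfies (H0)--(H3) and (D1)--(D2). For $\gamma^2<7/3$ it satisfies (D3).
For $\gamma^2=7/3$ and $d=2$, there is no locally invariant graph over a
neighborhood of $0$ in $\Sigma_{cs}$ satisfying \eqref{tan}.
\end{proposition}

\subsection{Discussion and open problems}

The closest earlier results are the one-dimensional theorems of
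\cite{Z3,Z4,Z5} and their extension in \cite{Z6} to a duct of finite cross
section. In these, as in the stable manifold theorem of Schlag \cite{Sc} for
dispersive solitary waves, the unstable eigenvalues are finite in number and
isolated. For shocks on the whole space, the nonlinear stability theory
concerns the case without unstable spectrum; see \cite{Z1,Z2,N} for
$L^1\cap H^s$ perturbations, and \cite{HX} for $H^3\cap\dot H^{-1}$
perturbations of weak Navier--Stokes shocks. Stable and unstable manifolds
of quasilinear equations have recently been constructed by Shatah and Zeng
\cite{ShZ} and, for a capillary jet with continuous spectrum and no gap, by
Shao and Yang \cite{SY}. Those manifolds consist of exponentially decaying
solutions. Here we must capture all solutions that stay small, and these
have no uniform rate of decay.

We replace exponential weights by space-time integrability. The part of the
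solution near $\cZ$ lies in $L^4$ in time. The rest has finite dissipation
and, near the shock, lies in $L^2$ in time. These bounds just suffice for
all interactions except those of three near-neutral modes, which are
controlled by (D3). The outcome is an estimate for solutions on $[0,T]$ in
terms of $\Pi_{cs}U(0)$ and $\Pi_uU(T)$, uniform in $T$, from which both
theorems follow.

Several ingredients are borrowed. The damping estimate is a variant of those
of \cite{MaZ,Z2}, which rest on \cite{SK}. Our comparison with an
artificially damped problem is modeled on the use of dissipative boundary
conditions by Rauch \cite{R} and by Gu\`es, M\'etivier, Williams and Zumbrun
\cite{GMWZ}. As in \cite{GMWZ}, it removes the need for Kreiss symmetrizers
and for hypotheses on characteristic multiplicities. The trilinear estimate
combines the space-time resonance point of view \cite{GMS} with a standard
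transversality bound for convolutions \cite{T}. From \cite{Z4} we take the
device of recovering derivatives by energy estimates, with differences
measured one derivative lower than solutions.

Three problems remain open. First, (D1) excludes overcompressive shocks and
shocks with surface waves, including scalar ones. Second, as in \cite{Z4},
we prove only Lipschitz regularity and quadratic tangency. Third, we have
not verified (D1)--(D3) for a particular unstable shock of gas dynamics.
This appears to be a task for Evans function computations like those of
\cite{BMZ}.

\medskip
{\bf Plan of the paper.}
Section \ref{s:exist} contains the proofs of Proposition \ref{p:lin} and
Theorem \ref{t:cs}. In Section \ref{s:cond} we prove Theorem \ref{t:stab}
and treat the example. Three lemmas of a more routine nature are proved in
Appendix \ref{s:app}.

\section{Existence of center stable manifold}\label{s:exist}

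Let $\chi(x):=\sech(\theta_0x)$, where $\theta_0>0$ is so small that the
derivatives of $\bar u$, and the eigenfunctions fixed in Section
\ref{s:res}, are $O(\chi^4)$. A bar denotes evaluation at $\bar u$, and
$L^pY$ stands for $L^p$ in time with values in $Y$.

Let $\cF_\alpha$ be $\cF$ with $\d_j$ replaced by $\d_j-(\d_j\alpha)\d_x$
for $j\ge2$. Equation \eqref{sys} and the constraint
$P\langle\ell,v\rangle=0$ become
\be\label{veq}
\begin{gathered}
v_t=\alpha_t(\bar u_x+v_x)+\cF_\alpha(\bar u+v),\\
\alpha_t+P\big(\alpha_t\langle\ell,v_x\rangle\big)
=-P\langle\ell,\cF_\alpha(\bar u+v)\rangle .
\end{gathered}
\ee
By a Neumann series, the second equation determines $\alpha_t\in PL^2$ as a
smooth function of small $U\in\cX^{s-1}$. Hence
$p:=(\alpha_t,\nabla\alpha,\nabla^2\alpha)$ is a smooth function of small
$U\in\cX^{s-1}$ with values in every $H^k(\R^{d-1})$, vanishing at $U=0$.
Since $\alpha$ is band-limited and $L\bar u_x=0$, for all $k$
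\be\label{front}
|p|_{H^k(\R^{d-1})}+|\chi^{-1}(\d_t-L)(\alpha\bar u_x)|_{H^k}
\le C_k|\nabla_{t,y}\alpha|_{L^2}.
\ee
We write \eqref{veq} as
\be\label{Ueq}
U_t-LU=N,\qquad N:=\alpha_tv_x+\cF_\alpha(\bar u+v)-LU .
\ee
The residual $N$ is a smooth function of $x$ and the jet
$J=(v,\nabla v,\nabla^2v,p)$, vanishing to second order at $J=0$. Every term
of $\cF_\alpha$ contains a derivative of $\bar u+v$. So, by Taylor's
formula, $N$ is a finite sum of terms
\be\label{terms}
c(x,v,p)\,q_1q_2,\qquad q_1\in\{v,p,\nabla v\},\quad
q_2\in\{\nabla v,\nabla^2v^{II},\chi^4v,\chi^4p\},
\ee
where $c$ and its derivatives are bounded. In $N^I$ we have
$q_1\ne\nabla v$ and $q_2\ne\nabla^2v^{II}$.

\subsection{Preliminary estimates}

The next two lemmas are proved in Appendix \ref{s:app}.

\begin{lemma}[Short-time theory]\label{short}
For small data in $\cX^s$, \eqref{veq} has a local solution
$U\in C^0\cX^s$ with $v^{II}\in L^2H^{s+1}$. It is unique among small
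solutions in $L^\infty\cX^s$, and continues while $|U|_s$ stays below a
fixed constant. On compact time intervals it depends continuously on the
data in $\cX^s$, and it is $C^1$ as a map from $\cX^s$ to $\cX^{s-2}$.
\end{lemma}

For $m\ge1$, define the dissipation
$$
\cD_m(w)^2:=|\nabla w|_{H^{m-1}}^2+|\nabla w^{II}|_{H^m}^2+|\chi w|_{L^2}^2 .
$$

\begin{lemma}[Damping]\label{damp}
For $m\ge1$ and all small $\theta_0$, there are $K>0$ and an equivalent
inner product on $H^m$,
$$
(F,w)_m=\sum_{|\beta|\le m}(\omega_\beta\bar A^0\d^\beta F,\d^\beta w)_{L^2}
+\cK(F,w),
$$
invariant under translations in $y$, such that
\be\label{dampest}
\begin{aligned}
\Re(Lw,w)_m&\le-\theta\cD_m(w)^2+C|\chi w|_{L^2}^2,\\
\Re((L-K\chi^2)w,w)_m&\le-\theta\cD_m(w)^2 .
\end{aligned}
\ee
The $\omega_\beta(x)$ are positive scalar weights, bounded together with
their derivatives, and $|\cK(F,w)|\le C|F|_{H^{m-1}}\cD_m(w)$.
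\end{lemma}

One integration by parts in the $II$-component gives
\be\label{pair}
|(F,w)_m|\le C\int|F||w|
+C\big(|F^I|_{H^m}+|F^{II}|_{H^{m-1}}\big)\cD_m(w).
\ee
We shall also use, for $m>d/2$, the Ladyzhenskaya-type inequality
\be\label{L4}
|w|_{L^4}^2\le C|w|_{H^m}\cD_m(w).
\ee
Indeed, splitting the frequencies at radius $\rho\le1$ and using $d\ge2$, we
bound the $L^{4/3}$ norm of the Fourier transform of $w$ by
$C\rho^{1/2}|w|_{L^2}+C\rho^{-1/2}|\nabla w|_{H^{m-1}}$.

By translation invariance, \eqref{dampest} holds for each $L_\xi$ on
$H^m(\R)$, with $\nabla=(\d_x,i\xi)$ in all norms and with constants
independent of $\xi$. Each $L_\xi$ generates a $C^0$ semigroup on $H^m(\R)$.
By (H3), its domain $H^{m+1}\times H^{m+2}$ does not depend on $\xi$.

\begin{corollary}\label{high}
There is $R$ such that $(\lambda-L_\xi)^{-1}$ exists and is uniformly
bounded on $H^m$ for $\Re\lambda\ge0$, $|\lambda|+|\xi|\ge R$.
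\end{corollary}

\begin{proof}
If $(\lambda-L_\xi)w=f$, then \eqref{dampest} gives
$\theta\cD_m(w)^2\le C|w|_{L^2}^2+C|f|_{H^m}|w|_{H^m}$. The equation gives
$(|\lambda|+|\xi|)|w|_{L^2}\le C(\cD_m(w)+|f|_{L^2})$. For $R$ large, these
imply $|w|_{H^m}\le C|f|_{H^m}$. Invertibility follows by continuation from
large real $\lambda$.
\end{proof}

Together with (D1), this shows that $\cZ$ is compact and disjoint from
$\{\xi=0\}$. For $\xi\ne0$, the spectrum of $L_\xi$ in $\Re\lambda\ge0$
consists of finitely many eigenvalues. By (D2), for almost every $\xi$ none
of them is imaginary. For such $\xi$, the kernel
$$
\Gamma_\xi(t):=e^{L_\xi t}\Pi_{cs}(\xi)\quad(t>0),\qquad
\Gamma_\xi(t):=-e^{L_\xi t}\Pi_u(\xi)\quad(t<0)
$$
decays exponentially on $H^m(\R)$, at a rate depending on $\xi$. Here we use
the Gearhart--Pr\"uss theorem \cite{Pr}: a semigroup on a Hilbert space
decays exponentially if its resolvent is bounded on $\Re\lambda\ge0$.

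We write $\cG F:=\Gamma*_tF$, defined separately for almost every $\xi$. It
is the only solution of $U_t-L_\xi U=F$ that is square integrable on $\R_t$.
Its Fourier transform in $t$ is $(i\tau-L_\xi)^{-1}\hat F$.

\subsection{Projector and resolvent bounds}\label{s:res}

By (D2) and compactness, a neighborhood of $\cZ$ in the spectrum is covered
by finitely many analytic branches of simple eigenvalues $\lambda_j(\xi)$.
They are defined on closed balls $B_j\subset\{|\xi|>r\}$, which we may take
as small as we like, and $\nabla\Re\lambda_j\ne0$ on $B_j$. Let
$\phi_j(\xi)$ and $\tilde\phi_j(\xi)$ be smooth right and left
eigenfunctions with $\langle\tilde\phi_j,\phi_j\rangle=1$. They decay
exponentially in $x$ with all derivatives, uniformly in $\xi$.

For $\sigma_0>0$ small, all the spectrum with $|\xi|>r$ and
$|\Re\lambda|\le\sigma_0$ lies on these branches. Write this set as a
disjoint union of graphs of the $\lambda_j$ over Borel sets
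$\Omega_j\subset B_j$. Define the {\it amplitudes} $a=(a_j)$ of $U$ and its
near-neutral part $v_c=\Pi_cU$ by
$$
a_j(\xi):=1_{\Omega_j}(\xi)\langle\tilde\phi_j(\xi),\hat U(\xi)\rangle,
\qquad\hat v_c:=\sum_ja_j\phi_j,\qquad w:=v-v_c .
$$
Then $\Pi_c$ is a projection commuting with $L$ and $\Pi_u$, and
\be\label{Pic}
|\chi^{-1}\Pi_cf|_{H^k}\le C_k|\chi f|_{L^2}\quad\text{for all }k .
\ee
If $U_t-LU=F$, and $n_F$ denotes the amplitudes of $F$, then
\be\label{weq}
w_t-Lw=(\d_t-L)(\alpha\bar u_x)+(\Id-\Pi_c)F,\qquad a_t-\lambda a=n_F,
\ee
where $\lambda a:=(\lambda_ja_j)$.

\begin{lemma}\label{res}
Let $\zeta=(\tau,\xi)\notin\cZ\cup\{0\}$, $\Pi_c(\xi)f=0$ and
$U=(i\tau-L_\xi)^{-1}f$. Define $\alpha\in\C$ and $w=v$ by \eqref{coords}.
Then, uniformly in $\zeta$,
$$
|\chi w|_{L^2}+|\xi||\alpha|\le C|\chi^{-1}f|_{H^m}.
$$
\end{lemma}

\begin{proof}
Outside any neighborhood of $\zeta=0$, the operator
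$(i\tau-L_\xi)^{-1}(\Id-\Pi_c(\xi))$ is uniformly bounded on $H^m$. This
follows from Corollary \ref{high} and compactness, since near $\cZ$ the
projection removes the only pole. It remains to treat small $\zeta$, where
$\Pi_c(\xi)=0$.

Write the equation as $Y'=\mathbb A(x,\zeta)Y+\mathbb F$, with
$Y=(U,U^{II}_x)$ and $|\mathbb F|\le C|f|$ pointwise. By the conjugation
lemma \cite{MZ,Z2}, on each half-line there is a change of variables,
bounded with bounded inverse uniformly for small $\zeta$, that replaces
$\mathbb A$ by its limit $\mathbb A_\pm(\zeta)$. This has two consequences.

First, the homogeneous solution with value $e^\pm\in E^\pm$ at $x=0$ is
bounded on $\R_\pm$ by $C(1+|x|)^C|e^\pm|$. To see this, put the restriction
of $\mathbb A_\pm$ to its decaying subspace in Schur triangular form.

Second, there are decaying particular solutions on $\R_\pm$, linear in $f$
and bounded by $C|\chi^{-1}f|_{L^2}$. They are obtained by Fourier transform
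in $e^{\mp\theta_1x}H^1(\R)$, where $0<\theta_1<\theta_0$ is chosen so that
no eigenvalue of $\mathbb A_\pm(0)$ has real part $\mp\theta_1$.

Subtracting these from $Y$ leaves homogeneous solutions with data
$e=(e^+,e^-)\in E^+\times E^-$, depending linearly on $f$. With
$\cT e:=e^+-e^-$, continuity of $Y$ at $0$ gives
\be\label{match}
|\cT e|\le C|\chi^{-1}f|_{L^2},\qquad
|\chi U|_{L^2}\le C(|e|+|\chi^{-1}f|_{L^2}).
\ee
Note that $|\det\cT|=|D(i\tau,\xi)|$ and $|\cT|\le2$.

Apply this to $\bar u_x$, for which the source $f_0:=(i\tau-L_\xi)\bar u_x$
is $O(|\zeta|\chi^4)$. The corresponding $Y(0)$ is nonzero, because
$\bar u_x$ is a nontrivial solution at $\zeta=0$. We obtain $e_0$ with
$\theta\le|e_0|\le C$ and $|\cT e_0|\le C|\zeta|$. So the least singular
value of $\cT$ is at most $C|\zeta|$. By (D1) it is then at least
$\theta|\zeta|$, and all the others are at least $\theta$.

Let $e_*$ be a unit singular vector for the least singular value, and let
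$\pi$ be the orthogonal projection onto $e_*^\perp$. Normalizing
$|\chi^{-1}f|_{L^2}=1$, we have
$$
|e|\le C/|\zeta|,\qquad|\pi e|\le C,\qquad|\pi e_0|\le C|\zeta| .
$$
Hence there is $\alpha'=O(|\zeta|^{-1})$ with $e+\alpha'e_0\perp e_*$, and
$|e+\alpha'e_0|=|\pi e+\alpha'\pi e_0|\le C$. By \eqref{match} with source
$f+\alpha'f_0$, the function $w':=U+\alpha'\bar u_x$ satisfies
$|\chi w'|_{L^2}\le C$. Finally,
$\alpha-\alpha'=-\langle\ell,w'\rangle=O(1)$, which gives the result.
\end{proof}

\subsection{Linear estimates}

On a time interval $I$, define
$$
\begin{aligned}
\|a\|_\cA&:=\|a\|_{L^\infty L^2}+\||\Re\lambda|^{1/2}a\|_{L^2L^2}
+\|a_t-\lambda a\|_{L^2L^2},\\
\|U\|_m&:=\sup_I|U|_m+\|\cD_m(w)\|_{L^2}+\|\nabla_{t,y}\alpha\|_{L^2L^2}
+\|a\|_\cA .
\end{aligned}
$$
We add $I$ as a subscript when necessary. For source terms, let
$$
\begin{aligned}
\|F\|_*&:=\sup\Big\{\int_I\!\int|F||h|:\
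\|h\|_{L^\infty L^2}+\|h\|_{L^4L^4}+\|\chi h\|_{L^2L^2}\le1\Big\},\\
\|F\|_c&:=\sup\Big\{\Big|\int_{I'}(n_F,b)_{L^2}\,dt\Big|:\
I'\subset I\text{ an interval},\ \|b\|_{\cA,I'}\le1\Big\},\\
\|F\|_{*,m}&:=\|F\|_{L^2H^m}+\|F\|_*+\|F\|_c .
\end{aligned}
$$
The next result contains Proposition \ref{p:lin}.

\begin{proposition}\label{lin}
Assume (H0)--(H3), (D1)--(D2) and $m>d/2$. For $U_0\in\cX^m$, and for $F$
given on $I\subset\R_+$ and extended by zero,
\begin{gather}
\|e^{Lt}\Pi_{cs}U_0\|_{m,\R_+}+\|e^{Lt}\Pi_uU_0\|_{m+1,\R_-}\le C|U_0|_m,
\label{hom}\\
\|\cG F\|_{m,\R}\le C\|F\|_{*,m},\label{inhom}
\end{gather}
with $C$ independent of $I$. In particular, $\Pi_u:\cX^m\to\cX^{m+1}$ is
bounded.
\end{proposition}

\begin{proof}
{\it (i) (Localized sources)} We first show, for $f$ defined on $\R_t$ with
$\Pi_cf=0$, that
\be\label{loc}
\|\cG f\|_{m,\R}\le C\|\chi^{-1}f\|_{L^2H^m}.
\ee
Let $U=\cG f$, so that $a=0$. Lemma \ref{res} and Plancherel's theorem in
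$(t,y)$ bound $\chi w$ and $\nabla_y\alpha$ in $L^2L^2$. The identity
$$
\alpha_t=-P\langle\ell,Lw-L(\alpha\bar u_x)+f\rangle
$$
then bounds $\alpha_t$, after moving $x$-derivatives onto $\ell$. Next,
$|\xi||\hat\alpha(t,\xi)|^2\le\int(|\hat\alpha_t|^2+|\xi|^2|\hat\alpha|^2)dt$
bounds $\sup|\alpha|_\cH$. Finally, \eqref{weq}, \eqref{dampest},
\eqref{pair} and \eqref{front} give
\be\label{linen}
\d_t(w,w)_m+\theta\cD_m(w)^2\le
C\big(|\chi w|_{L^2}^2+|\nabla_{t,y}\alpha|_{L^2}^2+|\chi^{-1}f|_{H^m}^2\big).
\ee
We use this at each $\xi$, where $\hat w\in L^2H^m$. Integrating from
$t=-\infty$, and then in $\xi$, we obtain \eqref{loc}.

{\it (ii) (Comparison with the damped problem)} Let $U_0=(v_0,\alpha_0)$.
For $t>0$ set $\hat\alpha^\flat:=e^{-t|\xi|}\hat\alpha_0$, and solve
$$
V_t=(L-K\chi^2)V+F,\qquad V(0)=v_0 .
$$
Then $\sup|\alpha^\flat|_\cH+\|\nabla_{t,y}\alpha^\flat\|_{L^2L^2}
\le C|\alpha_0|_\cH$. By \eqref{dampest}, \eqref{pair} and \eqref{L4},
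$$
\|V\|_{L^\infty H^m}+\|\cD_m(V)\|_{L^2}\le CQ,\qquad
Q:=|U_0|_m+\|F\|_{*,m}.
$$
Let $U^\flat:=V-\alpha^\flat\bar u_x$ for $t>0$ and $U^\flat:=0$ for $t<0$.
Its coordinates are
$$
\alpha=\alpha^\flat-P\langle\ell,V\rangle,\qquad
w=V-P\langle\ell,V\rangle\bar u_x-\Pi_cV .
$$
Using \eqref{Pic} and
$|\d_tP\langle\ell,V\rangle|_{L^2}\le C(|\chi V|_{L^2}+|F|_{L^2})$, we get
$\|(\Id-\Pi_c)U^\flat\|_{m,\R_+}\le CQ$. Moreover,
$$
(\d_t-L)U^\flat=\delta_{t=0}\,U_0+F-f,\qquad
f:=1_{t>0}\big(K\chi^2V+(\d_t-L)(\alpha^\flat\bar u_x)\big),
$$
and $\|\chi^{-1}f\|_{L^2H^m}\le CQ$. For almost every $\xi$, $\hat U^\flat$
is square integrable in $t$. Therefore
$$
\Gamma(t)U_0+\cG F=U^\flat+\cG f .
$$
Apply $\Id-\Pi_c$, and use \eqref{Pic} and \eqref{loc}. This bounds
$(\Id-\Pi_c)(\Gamma U_0+\cG F)$ by $CQ$ in $\|\cdot\|_m$ on both half-lines.

{\it (iii) (Near-neutral modes)} The amplitudes of $\Gamma(t)U_0$ are
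$\pm e^{\lambda_jt}a_j(0)$ on the half-line where this decays, and zero on
the other. They are bounded in $\|\cdot\|_\cA$ by direct integration. For
the amplitudes $a$ of $\cG F$, let $b:=1_{\Re\lambda\le-\eps}\,a$, which has
finite norm. Then
$$
\tfrac12|b(t)|_{L^2}^2+\int_{-\infty}^t\big||\Re\lambda|^{1/2}b\big|_{L^2}^2
=\Re\int_{-\infty}^t(n_F,b)_{L^2}\le\|F\|_c\|b\|_\cA .
$$
Also $\|b_t-\lambda b\|_{L^2L^2}\le C\|F\|_{L^2L^2}$, so
$\|b\|_\cA\le C\|F\|_{*,m}$. The part $\Re\lambda\ge\eps$ is treated in the
same way, integrating from $+\infty$. Now let $\eps\to0$.

{\it (iv) (Smoothing)} We have proved \eqref{inhom}, and \eqref{hom} with
$m$ in place of $m+1$. For almost every $\xi$, $e^{L_\xi t}\Pi_u\hat U_0$
lies in a finite-dimensional subspace of $H^\infty$ and decays as
$t\to-\infty$. So we may apply \eqref{linen} to it at level $m+1$, with
$f=0$. The righthand side is already controlled.
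\end{proof}

\subsection{Convolution bounds}

This is the only place where (D3) is used.

\begin{lemma}\label{conv}
Under (D2), $\|a\|_{L^4L^{4/3}}\le C\|a\|_\cA$. If (D3) also holds and the
balls $B_j$ are small enough, then, for every bounded function $\mu$ and all
$j,k,l$,
\be\label{tri}
\Big|\int_I\!\iint\mu(\xi,\eta)\,a_j(t,\xi)\,b_k(t,\eta)\,
\overline{c_l(t,\xi+\eta)}\,d\xi\,d\eta\,dt\Big|
\le C|\mu|_{L^\infty}\|a\|_\cA\|b\|_\cA\|c\|_\cA .
\ee
The constants do not depend on $I$.
\end{lemma}

\begin{proof}
For dyadic $\eps$, let
$S_j^\eps:=\{\xi\in B_j:\eps/2<|\Re\lambda_j|\le\eps\}$ and
$a_j^\eps:=1_{S_j^\eps}a_j$. Write $[a]:=||\Re\lambda|^{1/2}a|_{L^2}$. Since
$|a_j^\eps|_{L^2}\le C\min(|a|_{L^2},\eps^{-1/2}[a])$,
\be\label{dyadic}
\sum_\eps\eps^\vartheta|a_j^\eps|_{L^2}
\le C|a|_{L^2}^{1-2\vartheta}[a]^{2\vartheta},\qquad0<\vartheta<1/2 .
\ee
By (D2), $S_j^\eps$ has measure $O(\eps)$. H\"older's inequality and
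\eqref{dyadic} with $\vartheta=1/4$ give
$|a|_{L^{4/3}}^4\le C|a|_{L^2}^2[a]^2$. This proves the first claim.

If the balls are small, each triple $(j,k,l)$ satisfies one of the following.

\smallskip
(a) $(B_j+B_k)\cap B_l=\emptyset$.

(b) $|\lambda_j+\lambda_k+\overline{\lambda_l}|\ge\theta$ on
$B_j\times B_k\times B_l$.

(c) For any two of the three indices, say $j$ and $k$, and all $\eta$, the
sets $S_j^\eps\cap(\eta\pm S_k^{\eps'})$ have measure at most $C\eps\eps'$.
\smallskip

\noindent
By compactness of $\cZ^3$, it suffices to check this near each
$(\zeta_1,\zeta_2,\zeta_3)\in\cZ^3$. If $\xi_1+\xi_2\ne\xi_3$ we have (a).
If $\tau_1+\tau_2\ne\tau_3$ we have (b). Otherwise (D3) applies, and so
$d\ge3$. The two functions $\Re\lambda_j(\xi)$ and
$\Re\lambda_k(\pm(\xi-\eta))$ then have gradients close to two fixed
independent vectors. Together with $d-3$ linear functions, they form a map
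on the convex set $B_j\cap(\eta\pm B_k)$ whose derivative is close to a
fixed invertible matrix. This map is injective with Jacobian bounded below,
which gives (c).

In case (a) the integral vanishes. In case (b), use
$$
(\lambda_j+\lambda_k+\overline{\lambda_l})\,a_jb_k\overline{c_l}
=\d_t(a_jb_k\overline{c_l})-(\d_ta_j-\lambda_ja_j)b_k\overline{c_l}-\cdots,
$$
where the dots stand for two similar terms. Since the supports are bounded,
the boundary terms in time are at most $C|a|_{L^2}|b|_{L^2}|c|_{L^2}$. By
Young's inequality, the second term contributes at most
$$
C\|a_t-\lambda a\|_{L^2L^2}\|b\|_{L^4L^{4/3}}\|c\|_{L^4L^{4/3}},
$$
and likewise the others.

In case (c), the Cauchy--Schwarz inequality gives
$$
\iint|a_j^\eps(\xi)||b_k^{\eps'}(\eta)||c_l^{\eps''}(\xi+\eta)|
\le C(\eps\eps')^{1/2}|a_j^\eps|_{L^2}|b_k^{\eps'}|_{L^2}|c_l^{\eps''}|_{L^2},
$$
and the same holds with either of the other two pairs of scales. Taking the
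geometric mean replaces $(\eps\eps')^{1/2}$ by $(\eps\eps'\eps'')^{1/3}$. By
\eqref{dyadic} with $\vartheta=1/3$, the integral at fixed $t$ is at most
$$
C|\mu|_{L^\infty}(|a|_{L^2}|b|_{L^2}|c|_{L^2})^{1/3}([a][b][c])^{2/3}.
$$
H\"older's inequality in time yields \eqref{tri}.
\end{proof}

By the Hausdorff--Young inequality, the first claim implies
\be\label{vc}
\sup_x\,\chi^{-4}(x)\,\|\d^\beta v_c(x,\cdot,\cdot)\|_{L^4_{t,y}\cap L^\infty_{t,y}}
\le C_\beta\|a\|_\cA
\ee
for every spatial derivative $\d^\beta$. The same bound holds with
$\tilde\phi_j$ in place of $\phi_j$.

\subsection{Nonlinear energy estimates}

Let $U_1,U_2$ be solutions of \eqref{Ueq} on $I\subset\R_+$ with
$\|U_i\|_s\le\eps$, where $\eps$ is small. Denote differences by dots, as in
$\dot U=U_1-U_2$. We treat two cases together:
\be\label{cases}
m=s-1,\qquad\text{or}\qquad m=s\ \text{ and }\ U_2=0 .
\ee
In both, $m-1>d/2$. The equation for $v^I$ has principal part
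$\d_t+\sum M^j\d_j$. With $S:=A^0_{11}$ and coefficients evaluated at
$\bar u+v$, these matrices are given by
$$
SM^1=A^1_{11}-\alpha_tS-\sum_{j\ge2}(\d_j\alpha)A^j_{11},\qquad
SM^j=A^j_{11}\quad(j\ge2).
$$
Thus each $SM^j$ is symmetric. Below, $S$ and $M^j$ are evaluated at $U_1$.

\begin{lemma}\label{Nlem}
In the cases \eqref{cases},
$\dot N^I=-\sum(M^j-\bar M^j)\d_j\dot w^I+F^I$, and
$$
\|\dot N\|_{*,m-1}+\|F^I\|_{L^2H^m}\le C\eps\|\dot U\|_m .
$$
\end{lemma}

\begin{proof}
By telescoping \eqref{terms}, $\dot N$ is a sum of terms $c\,q_1q_2$ in
which one factor comes from $\dot U$ and the other from $U_1$ or $U_2$. We
arrange that the coefficient of $\nabla\dot v$ in $\dot N^I$ is evaluated at
$U_1$. The coefficients $c$ depend on $(x,v_i,p_i)$, and in $\dot N^{II}$
also on $\nabla v_i$. They are therefore bounded multipliers on $H^m$ in the
first component and on $H^{m-1}$ in the second. Split each factor as
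$q=q^\circ+q^c$, where $q^c$ is the contribution of $v_c$ and $q^\circ$ that
of $(w,p)$.

{\it (i) (Sobolev bounds)} Write
$$
q_1q_2=q_1\cdot q_2^\circ+(\chi q_1^\circ)\cdot(\chi^{-1}q_2^c)
+q_1^c\cdot q_2^c .
$$
As multipliers on $H^{m-1}$, the factors $q_1$ and $\chi^{-1}q_2^c$ are
bounded uniformly in time by the norm of the corresponding $U$. The factors
$q_2^\circ$ and $\chi q_1^\circ$ are bounded in $L^2H^{m-1}$, by the
definition of $\cD_m$ and \eqref{front}. The last product is bounded in
every $L^2H^k$, by \eqref{vc}. This bounds $\|\dot N\|_{L^2H^{m-1}}$.

In the first component, $q_1\in\{v,p\}$ is also a multiplier on $H^m$, and
$\chi q_1^\circ\in L^2H^m$. Every $q_2^\circ$ other than $\nabla\dot w^I$ is
controlled in $L^2H^m$. (The factors $\nabla w_i$ occur only when $m=s-1$.)
This gives the bound on $F^I$.

{\it (ii) (The norm $\|\cdot\|_*$)} Terms containing $v_c$ or $\chi^4$ obey
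the preceding $L^2L^2$ bound after multiplication by $\chi^{-1}$. We pair
them with $\chi h$. In the remaining terms, $q_2^\circ$ is $\nabla w$ or
$\nabla^2w^{II}$, and is bounded in $L^2L^2$. If $q_1^\circ$ is $p$ or
$\nabla w$, it is bounded in $L^2L^\infty$, and we use
$h\in L^\infty L^2$. If $q_1^\circ=w$, it is bounded in $L^4L^4$ by
\eqref{L4}, and we use $h\in L^4L^4$.

{\it (iii) (The norm $\|\cdot\|_c$)} Let $\|b\|_{\cA,I'}\le1$. We have
$(n_{\dot N},b)_{L^2}=(\dot N,h)_{L^2}$, where
$\hat h=\sum1_{\Omega_j}b_j\tilde\phi_j$, and $h$ satisfies \eqref{vc}. Let
$N_2(\cdot,\cdot)$ be the symmetric bilinear form giving the quadratic part
of $N$. Its coefficients depend only on $x$. Since $s>d/2+2$, the jets are
bounded. With $|J|:=|J_1|+|J_2|$, and so on, Taylor's formula gives
pointwise
$$
|\dot N-N_2(J_1^c+J_2^c,\dot J^c)|\le
C\big(|J^\circ||\dot J^\circ|+|J^c||\dot J^\circ|+|J^\circ||\dot J^c|
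+|J^c|^2|\dot J^c|\big).
$$
Here $\chi J^\circ$ and $\chi\dot J^\circ$ are bounded in $L^2L^2$. Multiply
by $|h|$, integrate, and use \eqref{vc}. For the first term take
$h\in L^\infty_{t,y}$. For the others take $h$, $J^c$ and $\dot J^c$ in
$L^4_{t,y}$. The result is $O(\eps\|\dot U\|_m)$.

Finally, $\int_{I'}(N_2(J_1^c+J_2^c,\dot J^c),h)_{L^2}\,dt$ is a finite sum
of integrals \eqref{tri}. In each, $\mu$ is the integral in $x$ of a bounded
function times three eigenfunctions or their derivatives, and so is bounded.
\end{proof}

\begin{proposition}\label{apriori}
There are $\delta,C>0$ such that, for $0<T\le\infty$, all solutions
$U,U_1,U_2$ on $[0,T]$ bounded by $\delta$ in $\cX^s$ satisfy
\begin{align}
\|U\|_s&\le C\big(|\Pi_{cs}U(0)|_s+|\Pi_uU(T)|_s\big),\label{ap1}\\
\|\dot U\|_{s-1}&\le C\big(|\Pi_{cs}\dot U(0)|_{s-1}
+|\Pi_u\dot U(T)|_{s-1}\big).\label{ap2}
\end{align}
For $T=\infty$ the terms at $T$ are omitted, and moreover
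\be\label{ap3}
\|U-e^{Lt}\Pi_{cs}U(0)\|_{s-1}\le C\|U\|_s^2 .
\ee
\end{proposition}

\begin{proof}
Suppose first that $\|U_i\|_s\le\eps$, where $\eps$ is a small constant.
Take $m$ as in \eqref{cases}, and set
$Q:=|\Pi_{cs}\dot U(0)|_m+|\Pi_u\dot U(T)|_m$.

{\it (i) (Low norm)} For almost every $\xi$, variation of constants gives
\be\label{duh}
\dot U(t)=e^{Lt}\Pi_{cs}\dot U(0)+e^{L(t-T)}\Pi_u\dot U(T)
+\cG(1_{[0,T]}\dot N)(t).
\ee
For $T=\infty$ this holds without the middle term. Indeed, finiteness of
$\|\dot U\|_m$ makes the Fourier transform of $\dot U$ square integrable in
$t$ for almost every $\xi$, which excludes growing modes. By Proposition
\ref{lin} and Lemma \ref{Nlem},
\be\label{low}
\|\dot U\|_{m-1}\le C(Q+\eps\|\dot U\|_m).
\ee
Since $\Pi_u$ gains a derivative, $|\dot U(0)|_m$ obeys the same bound.

{\it (ii) (High norm)} Define
$$
\cE:=(\dot w,\dot w)_m+\sum_{|\beta|=m}
\big(\omega_\beta(S-\bar S)\d^\beta\dot w^I,\d^\beta\dot w^I\big)_{L^2},
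$$
which is equivalent to $|\dot w|_{H^m}^2$. Differentiate using \eqref{weq};
for $m=s$ this is justified as usual by Friedrichs mollifiers. Apart from
$2(L\dot w,\dot w)_m$, the terms containing $m+1$ derivatives of $\dot w^I$
add up to
$$
-2\sum_{|\beta|=m}\sum_j\big(\omega_\beta(SM^j-\bar S\bar M^j)
\d_j\d^\beta\dot w^I,\d^\beta\dot w^I\big)_{L^2}.
$$
The matrices here are symmetric and $O(\eps)$ in $W^{1,\infty}$. So this sum
is $O(\eps\cD_m(\dot w)^2)$ after integration by parts. The same bound holds
for the terms containing $S_t=O(\eps)$. It also holds for the commutators of
$\d^\beta$ with $M^j-\bar M^j$, by Moser's inequality, since $M^j-\bar M^j$
is $O(\eps)$ in $H^s+W^{s,\infty}$. Estimating the other terms by
\eqref{dampest}, \eqref{pair}, \eqref{front} and \eqref{Pic}, we find
$$
\begin{aligned}
\d_t\cE+\theta\cD_m(\dot w)^2&\le
C\big(|\chi\dot w|_{L^2}^2+|\nabla_{t,y}\dot\alpha|_{L^2}^2\big)\\
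&\quad+C\Big(|F^I|_{H^m}^2+|\dot N|_{H^{m-1}}^2+\int|\dot N||\dot w|\Big).
\end{aligned}
$$
The time integral of the first line on the right is at most
$C\|\dot U\|_{m-1}^2$. That of the second is at most $C\eps\|\dot U\|_m^2$,
by Lemma \ref{Nlem} and \eqref{L4}. With \eqref{low}, we get
$\|\dot U\|_m^2\le CQ^2+C\eps\|\dot U\|_m^2$. For $\eps$ small and now
fixed, this proves \eqref{ap1} and \eqref{ap2}. Estimate \eqref{ap3} follows
from \eqref{duh}, \eqref{inhom}, and Lemma \ref{Nlem} with $\|U\|_s$ in
place of $\eps$.

{\it (iii) (Removal of the extra assumption)} Suppose only that
$\sup|U|_s\le\delta$. The quantity $\|U\|_{s,[0,T']}$ is continuous in
finite $T'\le T$, and is $O(\delta)$ at $T'=0$. Whenever it is at most
$\eps$, it is at most $C\delta$, by \eqref{ap1} on $[0,T']$. If
$C\delta<\eps$, it therefore stays below $C\delta$ for all $T'$.
\end{proof}

\subsection{Basic existence result}

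\begin{proof}[Proof of Theorem \ref{t:cs}]
Take $\delta$ as in Proposition \ref{apriori}, and so small that solutions
continue while $|U|_s\le2\delta$. Let $W\in\Sigma_{cs}$ with
$|W|_s<\delta_1$, where $C\delta_1\le\delta/2$ for $C$ as in \eqref{ap1}.

{\it (i) (A two-point problem)} Fix $T<\infty$. We seek a solution on
$[0,T]$ with $\Pi_{cs}U(0)=W$ and $\Pi_uU(T)=0$. Consider the pairs
$(\sigma,Z)\in[0,1]\times\Sigma_u$ for which the solution with data
$\sigma W+Z$ exists on $[0,T]$ with $\sup|U|_s<\delta$. They form a
relatively open set. Let $\cO$ be its component containing $(0,0)$. On $\cO$
define $\Psi(\sigma,Z):=\Pi_uU(T)$. By Lemma \ref{short} and the smoothing
property of $\Pi_u$, this is a $C^1$ map into $\Sigma_u$.

By \eqref{ap2}, $|Z_1-Z_2|_s\le C|\Psi(\sigma,Z_1)-\Psi(\sigma,Z_2)|_s$. So
$\d_Z\Psi$ is bounded below, uniformly on $\cO$. At $(0,0)$ it equals
$e^{LT}|_{\Sigma_u}$, which is invertible. By the method of continuity, it
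is invertible throughout $\cO$.

The set of $\sigma$ for which $\Psi(\sigma,\cdot)$ has a zero in $\cO$
contains $0$, and is open by the Implicit Function Theorem. It is also
closed. Indeed, zeros satisfy $|Z-Z'|_s\le C|\sigma-\sigma'|$ by
\eqref{ap2}, and the corresponding solutions satisfy
$\sup|U|_s\le\delta/2$ by \eqref{ap1}. By Lemma \ref{short}, their limits
again lie in $\cO$. Taking $\sigma=1$ gives the desired solution $U^T$, with
$\sup|U^T|_s\le C|W|_s$.

{\it (ii) (Passage to the limit)} The $U^T$ are bounded in $L^\infty\cX^s$,
with $(v^T_t,\alpha^T_t)$ bounded in $L^\infty(H^{s-2}\times L^2)$. Along a
sequence $T\to\infty$, therefore, $U^T(t)\rightharpoonup U(t)$ in $\cX^s$
for each $t$. Since $s>d/2+2$, the functions $v^T$ and $\nabla\alpha^T$
converge locally uniformly with two spatial derivatives. The term
$\alpha^T_t$ converges weakly, and enters \eqref{veq} linearly. So $U$ is a
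global solution with $\Pi_{cs}U(0)=W$ and $\sup|U|_s\le C|W|_s$.

{\it (iii) (Lipschitz bound and tangency)} By \eqref{ap2} with $T=\infty$,
$U$ is the only global solution bounded by $\delta$ with $\Pi_{cs}U(0)=W$.
Setting $\Phi(W):=\Pi_uU(0)$, we obtain the stated characterization of
$\cM_{cs}$. By smoothing and \eqref{ap2},
$$
|\Phi(W_1)-\Phi(W_2)|_s\le C|\dot U(0)|_{s-1}\le C|W_1-W_2|_{s-1}.
$$
Similarly, \eqref{ap3} at $t=0$ and \eqref{ap1} give \eqref{tan}.

{\it (iv) (Invariance and uniqueness)} Local invariance, and invariance
under translation in $y$, follow from the characterization. Translation in
$x$ changes only the additive constant in $\alpha$. Finally, let $U$ start
near $0$ on another locally invariant graph satisfying \eqref{tan}. While
$U$ remains small, \eqref{ap1} gives
$\|U\|_{s,[0,T]}\le C(|U(0)|_s+\|U\|_{s,[0,T]}^2)$. By continuous induction,
$U$ remains small for all time, so $U(0)\in\cM_{cs}$.
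\end{proof}

\section{Conditional stability analysis}\label{s:cond}

\subsection{Proof of nonlinear stability}

The following lemma, proved in Appendix \ref{s:app}, shows that $\cX^s$ is a
coordinate chart near the translates of $\bar u$.

\begin{lemma}\label{chart}
There are $\delta_0,C>0$ such that a function $u$ has at most one
representation \eqref{rep} with $U\in\cX^s$ and $|U|_s\le\delta_0$. If
$\dist(u)\le\delta_0/C$, it has one, and $|U|_s\le C\dist(u)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We may assume $\delta\le\delta_0$. For small data not in $\cM_{cs}$, Theorem
\ref{t:cs} shows that $|U(t)|_s=\delta$ at some finite time. At that time
$\dist(u(t))\ge\delta/C$, by Lemma \ref{chart}.

Now let $U_0\in\cM_{cs}$. The first line of \eqref{bounds} follows from
\eqref{ap1}, \eqref{L4} and \eqref{vc}. To prove decay, set
$\varrho(t):=\|U\|_{s,[t,\infty)}$. This is nonincreasing, and
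$\varrho(t)\le C|U(t)|_s$ by \eqref{ap1}.

The operators $e^{Lt}\Pi_{cs}$ are uniformly bounded on $\cX^{s-1}$, and
they decay for almost every $\xi$. By dominated convergence, they tend
strongly to zero. Hence \eqref{ap3}, applied from time $t$, gives
$$
\limsup_{t'\to\infty}|U(t')|_{s-1}\le C\varrho(t)^2 .
$$
We have $|U|_s\le C(|U|_{s-1}+\cD_s(w))$, and $\cD_s(w)$ is square
integrable in time. So
$$
\varrho(\infty)\le C\liminf_{t'\to\infty}|U(t')|_s\le C\varrho(t)^2 .
$$
Letting $t\to\infty$ gives $\varrho(\infty)\le C\varrho(\infty)^2$. Since
$\varrho(\infty)\le C\delta_1$, we conclude that $\varrho(\infty)=0$ if
$\delta_1$ is small. This proves \eqref{bounds}.

For $d\ge3$, the function $|\xi|^{-1}$ is locally integrable, so
$|\hat\alpha|_{L^1}\le C|\alpha|_\cH$. Thus $\alpha$ has a limit $\alpha_*$
as $|y|\to\infty$, and $|\alpha-\alpha_*|_{L^\infty}\le C|\alpha|_\cH$. The
limit does not depend on $t$, because $\alpha(t)-\alpha(0)\in L^2$. Hence
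$u\to\bar u(\cdot-\alpha_*)$ uniformly.
\end{proof}

\subsection{An example, and the effect of resonance}

\begin{proof}[Proof of Proposition \ref{p:ex}]
Conditions (H0)--(H3) hold with $n_1=0$, since $1-u_1^2$ vanishes at
$u_\pm$. We decompose $L_\xi$ by a unitary change of variables, under which
$|D|$ becomes a product. The components of $u_2$ and $u_4$ orthogonal to
$\xi$ satisfy scalar constant-coefficient equations with nonzero drift.
These have no eigenvalues, and their Evans functions do not vanish at the
origin. It remains to consider the components along $\xi$, so we may take
$\xi\ge0$ to be scalar.

{\it (i) (The block $(u_1,u_2)$)} Let $(u_1,u_2)$ be an eigenfunction with
$\Re\lambda\ge0$ and $(\lambda,\xi)\ne0$. Integrating the equations in $x$
gives a homogeneous linear system for $\int u_1$ and $\int u_2$, with
determinant $(\lambda+\xi^2)^2+\xi^2\ne0$. So $u_j=V_j'$ with $V_j$
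exponentially decaying, and
$$
(\lambda+\xi^2)V_1-2\tanh x\,V_1'+i\xi V_2=V_1'',\qquad
(\lambda+\xi^2)V_2+4V_2'+i\xi V_1=V_2''.
$$
The real part of the inner product with $V$ is
$$
(\Re\lambda+\xi^2)|V|_{L^2}^2+|V_1\sech x|_{L^2}^2+|V'|_{L^2}^2=0 .
$$
Thus this block has no such eigenvalues.

For small frequencies we use \eqref{ZS}. The block is strictly hyperbolic
and noncharacteristic at $u_\pm$. The profile is transversal, since $u_-$ is
a repelling rest point. The outgoing inviscid mode is $e^{kx}R_+$ on $x>0$,
where
$$
\begin{pmatrix}\lambda-2k&i\xi\\ i\xi&\lambda+4k\end{pmatrix}R_+=0,\qquad
k=\frac{\lambda-\sqrt{9\lambda^2+8\xi^2}}8 ,
$$
and the square root lies in the same closed quadrant as $\lambda$. The
Lopatinski determinant vanishes exactly when $\diag(-2,4)R_+$ is parallel to
the jump vector $(\lambda,i\xi)$, that is, when $R_+$ is parallel to
$(-\lambda/2,i\xi/4)$. For $\xi\ne0$, the second row then gives
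$k=\lambda/4$, or $\sqrt{9\lambda^2+8\xi^2}=-\lambda$, which is impossible.
For $\xi=0$, we have $k=-\lambda/4$, and the first row gives $\lambda=0$. So
this block satisfies (D1).

{\it (ii) (The block $(u_3,u_4)$)} On the vectors $(1,\pm i)$ this block
acts as
$$
\d_x^2-2\gamma\d_x-\xi^2\pm\kappa\xi\sech^2x .
$$
Its Evans function does not vanish at the origin, as $\gamma\ne0$.
Conjugation by $e^{\gamma x}$ gives the self-adjoint operators
$\d_x^2-\gamma^2-\xi^2\pm\kappa\xi\sech^2x$, with the same eigenvalues in
$\Re\lambda\ge0$. Define $l\ge0$ by $l(l+1)=\kappa\xi$. By the
P\"oschl--Teller formula \cite[\S23]{LL}, their eigenvalues are simple and
equal to $(l-j)^2-\gamma^2-\xi^2$, for integers $0\le j<l$.

Since $\kappa^2-6\kappa+1<0$, we have $l-1<l(l+1)/\kappa=\xi$. So the
eigenvalues with $j\ge1$ are negative. The remaining one is
$$
\lambda(\xi)=H(l)-\gamma^2,\qquad H(l):=l^2\big(1-(l+1)^2/\kappa^2\big).
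$$
Its right and left eigenfunctions are proportional to
$(1,i)e^{\pm\gamma x}\sech^lx$. They are not orthogonal, so it is
algebraically simple.

Now $H'(l)=2l(1-(l+1)(2l+1)/\kappa^2)$ changes sign once on $l>0$, and
$H(2)=H(3)=7/3$. So for $0<\gamma^2\le7/3$ there is exactly one unstable
band $k_1<|\xi|<k_2$, and the crossing is transversal at both ends. This
proves (D1) and (D2). If $\gamma^2<7/3$, then $\kappa k_1<6$ and
$\kappa k_2>12$. Thus $k_2\ne2k_1$, there are no collinear resonant triples,
and (D3) holds. If $\gamma^2=7/3$, then $k_2=2k_1$.

{\it (iii) (Resonance)} Let $d=2$ and $\gamma^2=7/3$, and suppose that the
graph of $\Phi$ is locally invariant and satisfies \eqref{tan}. Fix
$W\in\Sigma_{cs}$ and $T<\infty$. Since the system is strictly parabolic,
the energy estimate loses no derivatives. So, as $\eps\to0$, the solution
with data $\eps W+\Phi(\eps W)$ equals $\eps e^{Lt}W+O(\eps^2)$ in $\cX^s$
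on $[0,T]$. By invariance, \eqref{tan} and Proposition \ref{p:lin},
$$
\limsup_{\eps\to0}\eps^{-2}|\Pi_uU(t)|_s\le C|W|_s^2\quad\text{for }t=0,T,
$$
with $C$ independent of $T$ and $W$. Let $n$ be the amplitude of the
quadratic part of $N$ evaluated on $e^{Lt}W$. Integrating the amplitude
equation \eqref{weq} on $\{\lambda>0\}$, we obtain
\be\label{contra}
\Big|\int_0^Te^{-\lambda(\xi)t}n(t,\xi)\,dt\Big|_{L^2(\lambda>0)}
\le C|W|_s^2 .
\ee

For $\eta$ small, take $W=\Pi_cW$ real, with amplitude
$a=\eta^{-1/2}$ on $k_1-2\eta\le|\xi|\le k_1-\eta$ and $a=0$ elsewhere. Then
$W\in\Sigma_{cs}$ and $|W|_s\le C$. The $(u_3,u_4)$-component of the
quadratic term is $(-\d_x(u_3^2),0)$. For $\xi\in[k_2-4\eta,k_2-2\eta]$,
which lies in the unstable band, the integral in \eqref{contra} tends as
$T\to\infty$ to
\be\label{second}
\int\frac{\mu(\xi',\xi-\xi')\,a(\xi')\,a(\xi-\xi')}
{\lambda(\xi)-\lambda(\xi')-\lambda(\xi-\xi')}\,d\xi' .
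\ee
Here $\mu$ is real and continuous, and $\mu(k_1,k_1)$ is a nonzero multiple
of
$$
\int e^{-\gamma x}\sech^3x\;\d_x\big(e^{2\gamma x}\sech^4x\big)\,dx
=\frac{10\gamma}7\int e^{\gamma x}\sech^7x\,dx\ne0 .
$$
The denominator in \eqref{second} is positive and $O(\eta)$. So
\eqref{second} has modulus at least $\theta/\eta$ on an interval of length
$\eta$, and $L^2$ norm at least $\theta\eta^{-1/2}$. By Fatou's lemma, this
contradicts \eqref{contra} for $\eta$ small.
\end{proof}

\appendix

\section{Proofs of miscellaneous lemmas}\label{s:app}

\begin{proof}[Proof of Lemma \ref{short}]
The coefficients of \eqref{veq} depend on $\alpha$ only through $p$, which
is a smooth function of $U$ with values in $H^\infty(\R^{d-1})$. Thus
\eqref{veq} consists of a symmetric hyperbolic system for $v^I$, a strongly
parabolic system for $v^{II}$, and an ODE in $\cH$ for $\alpha$. Existence,
uniqueness and continuation follow by the standard iteration for such
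systems \cite{Kaw}, \cite[\S1.1]{Z2}. Continuous dependence in $H^s$ follows
as in \cite{Ka}.

The equation linearized about a solution, and the equation for a difference
$\dot U$, satisfy the usual energy estimates at levels $s-1$ and $s-2$. The
difference between $\dot U$ and the linearized solution with the same data
solves the linearized equation with a source that is $O(|\dot U|_{s-1}^2)$
in $H^{s-2}\times H^{s-3}$. This gives differentiability into $\cX^{s-2}$.
Linearized solutions with the same data $h$ about two different solutions
are compared in the same way, with a source $O(|\dot U|_{s-1}|h|_{s-1})$.
This gives continuity of the derivative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{damp}]
We have
$$
\bar A^0Lw=-\sum\bar A^j\d_jw+\sum\bar B^{jk}\d_j\d_kw+C^0w
+\big(0,\textstyle\sum C^j\d_jw\big)^t .
$$
The matrices $C^0$ and $C^j$ are $O(\chi^2)$, as are the derivatives of all
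coefficients. By (H1) and (H2), the skew-symmetric part of $\bar A^j$ is
$O(\chi^2)$ and has zero $11$-block. Let $L':=L-K'\chi^2$, where
$K'\in\{0,K\}$.

Take a finite partition of unity in $x$ on whose pieces $\bar b^{jk}$ is
nearly constant. The derivatives of the partition have compact support, so
G\aa rding's inequality holds with a localized error:
$$
\Re\sum(\bar b^{jk}\d_j\d_kf,f)_{L^2}
\le-\theta|\nabla f|_{L^2}^2+C|\chi f|_{L^2}^2 .
$$
In the symmetric first-order terms we integrate by parts as usual. In the
skew-symmetric terms and those containing $C^j$, we move the derivative onto
$w^{II}$. This gives
\be\label{E0}
\Re(\bar A^0L'w,w)_{L^2}\le-\theta|\nabla w^{II}|_{L^2}^2
+(C_0-\theta K')|\chi w|_{L^2}^2 .
\ee
Fix $K$ by $\theta K=C_0+1$.

For $1\le k\le m$, use the weight $\omega$ defined by
$\omega_x=\mp M\chi^2\omega$, $\omega(0)=1$, where $\pm$ is the sign of
$\bar A^1_{11}$. It is bounded above and below. Repeat the computation for
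$\sum_{|\beta|=k}\Re(\omega\bar A^0\d^\beta L'w,\d^\beta w)_{L^2}$, applying
G\aa rding's inequality to $\omega^{1/2}\d^\beta w^{II}$. By (H3), the
derivative of the weight contributes
$-\theta M\int\omega\chi^2|\nabla^kw^I|^2$. The leading damping term is
nonpositive. The commutators are $O(\chi^2)\sum_{j\le k}|\nabla^jw|$, plus
$O(\chi^2)|\nabla^{k+1}w^{II}|$ in the second component.

By Young's inequality, all terms containing $\nabla^kw^I$ other than the
weight term cost at most $(C+\theta M/2)\int\omega\chi^2|\nabla^kw^I|^2$,
with $C$ independent of $M$. For $M$ large, the sum is therefore at most
\be\label{Ek}
-\theta\big(|\nabla^{k+1}w^{II}|_{L^2}^2+|\chi\nabla^kw|_{L^2}^2\big)
+C\Big(|\nabla^kw^{II}|_{L^2}^2+\sum_{j<k}|\chi\nabla^jw|_{L^2}^2\Big).
\ee
Take $\omega_0=1$ and $\omega_\beta=\eps^{|\beta|}\omega$ for $\beta\ne0$,
with $\eps$ small. Adding \eqref{E0} and \eqref{Ek}, we obtain
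\eqref{dampest} without $\cK$, and with $\cD_m^2$ replaced by
$$
G^2:=|\nabla w^{II}|_{H^m}^2+\sum_{k\le m}|\chi\nabla^kw|_{L^2}^2 .
$$

It remains to control $\nabla w^I$ far from the shock. By (H2) and
\cite{SK}, there are real skew-symmetric matrices $K_\pm(\eta)$, odd,
homogeneous of degree one and smooth for $\eta\ne0$, such that at $u_\pm$
$$
\Re\Big(K_\pm(\eta)(A^0)^{-1}\sum\eta_jA^j\Big)
\ge|\eta|^2\big(\theta-C\diag(0,\Id)\big).
$$
Let $\varphi_+(x)+\varphi_-(x)=1$ be smooth cutoffs with $\varphi_\pm=1$ for
$\pm x\ge1$, and set
$$
\cK(F,w):=\eps'\sum_\pm
\big(-iK_\pm(-i\nabla)\varphi_\pm F,\varphi_\pm w\big)_{H^{m-1}} .
$$
This form is Hermitian and obeys the stated bound. The function
$\varphi_\pm L'w$ differs from
$-\sum((A^0)^{-1}A^j)(u_\pm)\d_j(\varphi_\pm w)$ by $O(G)$ in $H^{m-1}$. By
Plancherel's theorem,
$$
\Re\cK(L'w,w)\le\eps'\big(-\theta|\nabla w|_{H^{m-1}}^2+CG^2\big).
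$$
Taking $\eps'$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chart}]
Let $(v',\alpha')$ be any small representation \eqref{rep}. For
$Y\in PL^2(\R^{d-1})$, the pair
$$
\alpha=\alpha'+Y,\qquad v=(\bar u+v')(x+Y,y)-\bar u
$$
is another one. It satisfies $P\langle\ell,v\rangle=0$ if and only if
$$
Y=-P\langle\ell,\bar u(\cdot+Y)-\bar u-Y\bar u_x\rangle
-P\langle\ell(\cdot-Y),v'\rangle .
$$
Since $|Y|_{W^{k,\infty}\cap H^k}\le C_k|Y|_{L^2}$, the righthand side is a
contraction on a small ball of $PL^2$. Its fixed point satisfies
$|Y|_{L^2}\le C|v'|_{L^2}$. Hence $|v|_{H^s}\le C|v'|_{H^s}$ and
$|\alpha|_\cH\le|\alpha'|_\cH+C|v'|_{L^2}$.

For uniqueness, suppose that $(v,\alpha)$ and $(v',\alpha')$ are two small
representations in $\cX^s$, and let $Y=\alpha-\alpha'$. Then
$\bar u(x+Y)-\bar u(x)=v(x,y)-v'(x+Y,y)$, which is small in $L^2$ and in
$L^\infty_yL^2_x$. Since $\bar u$ is nonconstant and has limits at
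$\pm\infty$, we have
$|\bar u(\cdot+Y)-\bar u|_{L^2(\R)}\ge\theta\min(|Y|,1)$. So $Y$ is a small
element of $PL^2$. Both $Y$ and $0$ are fixed points of the contraction, and
therefore $Y=0$.
\end{proof}

\end{document}
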